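\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\SO}{SO}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}

\title[Zariski closures for Enriques surfaces]{The Zariski closure of the automorphism group of an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (14J27 14J50 20F55)}
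\keywords{Enriques surface, automorphism group, exceptional lattice, root invariant, Salem number}

\begin{document}

\begin{abstract}
For every Enriques surface of positive entropy, in any characteristic, we determine the identity component of the Zariski closure of its automorphism group, its periodic curves, and the largest Salem degree of its automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a very general complex Enriques surface $X$ has finite index in the orthogonal group of $\Num(X)$ \cite{BP}, so its Zariski closure contains $\SO(1,9)$. For special surfaces the group can be much smaller. Martin, Mezzedimi and Veniani \cite{MMV} proved that it is virtually solvable exactly when $X$ has zero entropy, and that this happens exactly when $\Aut(X)$ is finite or $X$ is of type $\tilde A_7$, $\tilde E_6$ or $\tilde D_6\oplus\tilde A_1$. For all other surfaces, their theorem says that the Zariski closure is not virtually solvable. We compute its identity component.

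Following Nikulin \cite{NikK3}, let $\cE(X)\subseteq\Num(X)_\Q$ be the space of classes with finite $\Aut(X)$-orbit, and put $m(X)=10-\dim\cE(X)$. An irreducible curve is \emph{periodic} if its orbit is finite. Let $\Delta(X)\subseteq\Num(X)/2\Num(X)$ be the smallest set which contains the classes of the $(-2)$-curves and is stable under the reflections in its own elements. This is the root invariant of \cite{Nik}, in a form that makes sense in all characteristics. Its type is defined in Section~\ref{sec:roots}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcc}
\toprule
Type of $\Delta(X)$ & $m(X)$ & Periodic curves\\
\midrule
$E_7+A_2$ & 4 & 6\\
$D_8+A_1$ & 4 & 4\\
$A_9$ & 5 & 0\\
$D_8$, with span of dimension $7$ & 6 & 4\\
$E_7+A_1$, with span of dimension $7$ & 6 & 4\\
$E_7+2A_1$ & 6 & 4\\
$D_6+A_3$ & 8 & 0\\
$D_6+A_3+A_1$ & 8 & 0\\
\bottomrule
\end{tabular}
\medskip
\caption{The eight exceptional root invariants.}\label{tab}
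\end{table}

\begin{theorem}\label{thm:main}
Let $X$ be an Enriques surface of positive entropy over an algebraically closed field of characteristic $p\ge0$. Then $\cE(X)$ is negative definite, and the identity component of the Zariski closure of the image of $\Aut(X)$ in $\OO(\Num(X)_\R)$ is
\[
\SO(\cE(X)_\R^\perp)\cong\SO(1,m(X)-1).
\]
Moreover:
\begin{enumerate}
\item If $\Delta(X)$ appears in Table~\ref{tab}, then $m(X)$ and the number of periodic curves are as listed there.
\item Otherwise, the periodic curves are the multiple components of half-fibers, and they form a basis of $\cE(X)$. Their number is $0,1,2,3,4$ or $6$.
\end{enumerate}
In particular, if $p\ne2$ or $X$ is ordinary, then the Zariski closure contains $\SO(1,9)$ if and only if $\Delta(X)$ does not appear in Table~\ref{tab}.
\end{theorem}

Every surface whose root invariant is in Table~\ref{tab} has positive entropy. All eight types occur over $\mathbb C$, so there $m(X)$ takes exactly the values $4,5,6,8,10$. The values $7$ and $9$ occur in characteristic $2$ (Proposition~\ref{prop:exist}). We do not decide which of the eight types exist in each positive characteristic.

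The \emph{Salem degree} of an automorphism of positive entropy is the degree over $\Q$ of its spectral radius on $\Num(X)$.

\begin{corollary}\label{cor:salem}
If $X$ has positive entropy, the largest Salem degree of an automorphism of $X$ is $2\lfloor m(X)/2\rfloor$. It is always at least $4$. It equals $10$ unless $\Delta(X)$ appears in Table~\ref{tab} or $X$ has a non-reduced half-fiber.
\end{corollary}

\begin{remark}
For K3 surfaces, Nikulin \cite{NikK3} described the classes of finite orbit in terms of elliptic fibrations. Esnault--Oguiso--Yu \cite{EOY} and Yu \cite{Yu} related these fibrations to Salem degrees; see \cite{GMM} for hyperbolic lattices of large rank. Proposition~\ref{prop:closure} and the deduction of Corollary~\ref{cor:salem} adapt their arguments. Our contribution is the classification in (1) and (2). It uses no computer, and it covers all characteristics because of a theorem of Brandhorst--Martin--Schnieders \cite{BMS}.
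\end{remark}

\begin{remark}
Some examples were known. Mukai and Ohashi \cite{MO} computed the automorphism group of a family with root invariant $E_7+A_2$ by splitting a Coxeter graph of finite volume into two parts. Lemma~\ref{lem:upper} uses the same idea, which goes back to Vinberg. Periodic curves arise from numerically trivial involutions \cite{MN} and from the conductrix in characteristic $2$ \cite{ESB}, and both are used in \cite{MMV}. Brandhorst and Shimada \cite{BS} calculated by computer the automorphism groups of the generic members of many complex families.
\end{remark}

In Section~\ref{sec:prelim} we express $\cE(X)$ through $\Delta(X)$ and prove bounds for it in both directions. Section~\ref{sec:ex} treats the types in Table~\ref{tab} and the non-reduced half-fibers. In Section~\ref{sec:class} we show that there are no further exceptions.

\section{Preliminaries}\label{sec:prelim}

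We use the following facts on a genus one fibration of an Enriques surface $X$; see \cite[Chapter~4]{CDL} and \cite[\S\S2.1--2.2]{MMV}. It has at most two half-fibers. If $p\neq2$ or $X$ is ordinary, it is elliptic and its singular half-fibers are multiplicative. In the other cases its singular half-fibers are additive. If it is quasi-elliptic, the curve of cusps is a $(-2)$-curve of degree $1$ on a half-fiber. Its Jacobian is a rational surface with the same fiber types.

Root lattices are negative definite, and $|x|^2=-x^2$. We also use the list of root sublattices of $E_8$ and the corresponding Mordell--Weil groups \cite{OS}. An irreducible root sublattice is primitive unless it is $A_8$, $D_8$, or one of the two embeddings of $A_7$. An orthogonal sum of two primitive irreducible ones can be imprimitive only in the following cases, sorted by the index in the primitive closure:
\begin{equation}\label{eq:pairs}
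\begin{array}{ll}
\text{odd:}& A_5+A_2,\ E_6+A_2,\ 2A_4;\\
\text{even:}& A_5+A_1,\ 2A_3,\ D_4+A_3,\ D_5+A_3,\ 2D_4,\ D_6+A_1,\ E_7+A_1.
\end{array}
\end{equation}

\subsection{Root systems modulo 2}\label{sec:roots}

Let $L=U\oplus E_8$, and let $V=L/2L$ with the quadratic form $q(\bar x)=x^2/2$. A vector $v\in V$ is \emph{non-singular} if $q(v)=1$, and \emph{singular} if $v\ne0$ and $q(v)=0$. We write $S^{\ns}$ for the set of non-singular vectors of a subspace $S$. The map $\OO^+(L)\to\OO(V)$ is surjective; let $\Gamma(2)$ be its kernel. Together with Witt's theorem, this allows us to replace a subset of $V$ by any isometric copy.

A \emph{root system} is a subset $\Delta\subseteq V^{\ns}$ such that $\delta+\delta'\in\Delta$ whenever $\delta,\delta'\in\Delta$ and $\delta.\delta'=1$. Its \emph{components} are the connected components for the relation $\delta.\delta'=1$. It has \emph{type} $K$, for an ADE lattice $K$, if some $q$-preserving linear map $K/2K\to V$ sends the roots of $K$, up to sign, bijectively onto $\Delta$. Not every root system has an ADE type.

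Let $\Phi$ be the set of roots of $L$ with class in $\Delta$. We fix a closed chamber $P$ for the group generated by the reflections in $\Phi$, and call the simple roots its \emph{walls}. When $\Delta\subseteq\Delta^+$, we choose chambers with $P^+\subseteq P$. A wall of $P^+$ that lies in $\Phi$ is then a wall of $P$.

\begin{lemma}\label{lem:nef}
For $\Delta=\Delta(X)$, the nef cone is a chamber and its walls are the $(-2)$-curves.
\end{lemma}

\begin{proof}
Let $W$ be generated by the reflections in $(-2)$-curves, and let $\Aut^*(X)$ be the image of $\Aut(X)$ in $\OO(L)$. By \cite[Theorem~3.4]{BMS}, in every characteristic,
\begin{equation}\label{eq:BMS}
\Gamma(2)\subseteq W\rtimes\Aut^*(X).
\end{equation}
So the set of $W$-translates of $(-2)$-curves is $\Gamma(2)$-invariant. Its image in $V$ is $\Delta(X)$. It remains to recall why $\Gamma(2)$ is transitive on the roots congruent to a given root $r$ (cf.\ \cite{All}). The group $\OO^+(L)$ is transitive on roots. The stabilizer of $\bar r$ in $\OO(V)$ is generated by the reflections in $r$ and in the roots of $r^\perp\cong U\oplus E_7$. Finally, a conjugate of $\mathrm{id}_U\oplus-\mathrm{id}_{E_8}\in\Gamma(2)$ sends $r$ to $-r$.
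\end{proof}

A \emph{cusp} is a primitive isotropic vector $f\in P\cap L$. The walls orthogonal to $f$ form extended Dynkin diagrams $G_i$, the \emph{fibers} of $f$. They span a root lattice $R_f=\bigoplus R_i$ in $f^\perp/f\cong E_8$, and we call $R_i$ the type of $G_i$. The null root of $G_i$ is $\ell_if$ with $\ell_i\in\{1,2\}$, the \emph{level} of $G_i$. On a surface, the cusps are the classes of half-fibers, and the fibers of level one are the reducible half-fibers. We call $f$ \emph{extremal} if $R_f$ has rank $8$, and \emph{non-special} if $\bar f\in\Delta^\perp$.

Every singular $v\in V$ is the class of a cusp, up to reflections in $\Delta$. We write $R_v$ for the associated root lattice. It is read off from the image of $\Delta\cap v^\perp$ in $v^\perp/v=E_8/2E_8$. The \emph{double} of a root system in $v^\perp/v$ is its full preimage in $v^\perp$. A fiber has level one exactly when $\Delta$ contains the double of its type.

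In type $D_n$, including $D_2=2A_1$ and $D_3=A_3$, the \emph{null vector} is the class of $(\varepsilon_1+\varepsilon_2)+(\varepsilon_1-\varepsilon_2)$; for $D_4$ there are three choices. The double of $A_{n-1}$ is $D_n$ with null vector $v$. This gives two rules.
\begin{itemize}
\item If $\Delta\cap v^\perp$ has an ADE type, then $R_v$ is obtained from it by replacing each summand $D_n$ with null vector $v$ by $A_{n-1}$. These are the only fibers of level one.
\item Suppose that a component of $\Delta\cap v^\perp$ is the double of $D_n$ with respect to another singular vector $u$, and that $v$ lifts the null vector of this $D_n$. Then it gives a fiber $D_n$ of level one at $v$.
\end{itemize}

\subsection{Classes of finite orbit}

For a cusp $f$, let $N_f\subseteq L_\Q$ be the orthogonal complement of $f$ and its fibers. Put
\[
\cM=\cM(\Delta)=\sum_{f\text{ not extremal}}N_f,\qquad \cE=\cE(\Delta)=\cM^\perp .
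\]
We call $\Delta$ \emph{elementary} if $\cM$ has no vector of positive square. Directly from the definitions,
\begin{equation}\label{eq:mono}
\Delta\subseteq\Delta^+\quad\Longrightarrow\quad\cE(\Delta)\subseteq\cE(\Delta^+).
\end{equation}

\begin{proposition}\label{prop:closure}
The surface $X$ has positive entropy if and only if $\Delta(X)$ is not elementary. In this case $\cE(X)=\cE$ is negative definite, the identity component $G$ of the Zariski closure of $\Aut^*(X)$ is $\SO(\cM_\R)$, and the periodic curves are the walls contained in $\cE$.
\end{proposition}

\begin{proof}
By \cite[\S2.3]{MMV}, $X$ has positive entropy if and only if it has at least two non-extremal cusps. This gives the first claim. The space $\cE$ is then negative definite and invariant. So $\Aut(X)$ acts on it through a finite group, and $G\subseteq\SO(\cM_\R)$.

Let $f$ be non-extremal and $y\in (N_f\cap L)\setminus\Z f$. Put $\nu(x)=(x.f)y-(x.y)f$. Then $\exp(2\nu)\in\Gamma(2)$ fixes $f$ and the walls through $f$, so it preserves $P$. By \eqref{eq:BMS} it lies in $\Aut^*(X)$, and therefore $\nu\in\operatorname{Lie}G$. Since $\nu^2(x)=|y|^2(x.f)f$, a subspace of $\cM_\R$ invariant under $\operatorname{Lie}G$ either contains $f$ or is orthogonal to it. Distinct cusps have positive product. Hence the subspace or its orthogonal complement contains all non-extremal cusps. Applying the maps $\nu$, we see that it contains all $N_f$.

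So $G(\R)^0$ is irreducible on $\cM_\R$. A connected Lie subgroup of $\SO(1,n)$ which is irreducible on $\R^{1,n}$ equals $\SO(1,n)^0$ \cite[Theorem~1.1]{DO}. Thus $G=\SO(\cM_\R)$, and it follows that $\cE(X)=\cE$. A periodic curve has its class in $\cE$, so it is a $(-2)$-curve. Conversely, a $(-2)$-curve is determined by its class.
\end{proof}

If $\cE$ is negative definite and spanned by walls, it contains no other wall, since such a wall would be a non-positive combination of the given ones.

\begin{lemma}\label{lem:upper}
Let $\Pi=\Pi_1\sqcup\Pi_2$ be a finite set of roots with pairwise non-negative products. Assume that $Q=\{y: y.\delta\ge0\text{ for all }\delta\in\Pi\}$ has non-empty interior and lies in the closed positive cone. If $\Pi_1\subseteq\Phi$ and the classes of $\Pi_2$ lie in $\Delta^\perp$, then $\cM\subseteq\langle\Pi_2\rangle_\Q$ for any chamber $P$ meeting the interior of $Q$.

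If moreover $Q$ is a chamber for some $\Delta^+\supseteq\Delta$, then the walls of $P$ orthogonal to $\Pi_2$ belong to $\Pi_1$.
\end{lemma}

\begin{proof}
The group $W_2$ generated by the reflections in $\Pi_2$ preserves $\Phi$. Take an integral vector $h$ interior to both $P$ and $Q$, and a non-extremal cusp $f$. Choose $w\in W_2$ with $wf.h$ minimal. Then $wf$ is non-negative on $\Pi_2$. For $\delta\in\Pi_1$, the root $w^{-1}\delta\in\Phi$ is positive in the Coxeter system $\Pi$. So it is positive on $h$, and $wf.\delta\ge0$. Thus $wf\in Q$.

As $Q$ has finite volume, $\Pi\cap(wf)^\perp$ is a union of extended Dynkin diagrams of total rank $8$ \cite{Vin}. Products between $\Pi_1$ and $\Pi_2$ are even, so a diagram meeting $\Pi_1$ either lies in $\Pi_1$ or is $\tilde A_1$. In both cases it is orthogonal to $wN_f$. Since $\dim N_f\geq 2$, some diagrams lie in $\Pi_2$, and $wN_f$ is contained in their span. Hence $N_f\subseteq\langle\Pi_2\rangle_\Q$.

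For the last claim, a wall of $P$ orthogonal to $\Pi_2$ has negative product with some element of $\Pi_1$. That element is also a wall of $P$, so the two coincide.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\Delta\subseteq\Delta^+$, and let $\delta_1,\dots,\delta_n$ be walls of $P^+$ which form a cycle $\tilde A_{n-1}$ in this order, with $\sum\delta_k\in2L$.
\begin{enumerate}
\item If some $\delta_k\notin\Phi$, then $\sum\delta_k\in\cM$.
\item If $\delta_1+\dots+\delta_k\notin\Phi$ for $1\le k<n$, then also $\sum k\delta_k\in\cM$.
\end{enumerate}
In particular, two congruent walls outside $\Phi$ with product $2$ both lie in $\cM$.
\end{lemma}

\begin{proof}
The cycle is a fiber of level two of a cusp $f$ of $P^+$. In (1), $\Phi$ induces a proper subsystem of $A_{n-1}$. This has smaller rank, so $f$ is not extremal for $\Delta$. In (2), the roots of $\Phi$ in the span of the cycle are combinations of $f,\delta_2,\dots,\delta_{n-1}$. Hence $\sum k\delta_k\in N_f$.
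\end{proof}

\begin{corollary}\label{cor:Kn}
Let $n\in\{4,5\}$. Suppose that $P^+$ has walls $\alpha_{ij}$, indexed by the pairs in $\{1,\dots,n\}$, whose classes are the roots $\varepsilon_i-\varepsilon_j$ of a component $A_{n-1}$ of $\Delta^+$. Suppose that $\alpha_{ij}.\alpha_{ik}=1$ and $\alpha_{ij}.\alpha_{kl}=0$ for distinct indices. If $\Delta\subseteq\Delta^+$ does not contain this component, then the $\alpha_{ij}$ are linearly independent elements of $\cM$.
\end{corollary}

\begin{proof}
The Gram matrix has eigenvalues $2n-6$, $n-6$ and $-4$, so it is invertible. Split the indices into two non-empty parts such that $\alpha_{ij}\notin\Phi$ whenever $i,j$ lie in different parts. Let $x\in\cE$. Apply Lemma~\ref{lem:cycle} to the triangles $\alpha_{ki},\alpha_{ij},\alpha_{jk}$ with $i,j$ in one part and $k$ in the other. We find that $x.\alpha_{ij}$ is a constant $c$ across the parts and equals $-2c$ within them. A cycle through all $n$ indices which changes part twice now gives $2c-2(n-2)c=0$. So $c=0$.
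\end{proof}

\subsection{Neighbors of a cusp}

A \emph{neighbor} of a cusp $f$ is an isotropic $f'\in L$ with $f.f'=1$. Given one neighbor $f'$, the others are
\begin{equation}\label{eq:nb}
f''=f'+w+\tfrac12|w|^2f,\qquad w\in\langle f,f'\rangle^\perp\cong E_8,
\end{equation}
and $f'.f''=|w|^2/2$. The \emph{weight} $\lambda_i$ of a neighbor is its list of products with the components of $G_i$. It is \emph{dominant} if these are non-negative.

Identify the simple components of $G_i$ with the group $R_i^\vee/R_i$. At level one, the dominant weights are the weights $[a]$ supported on one simple component. At level two, they are the weights $[a,b]$ supported on two simple components, possibly equal, and the weights supported on one double component. Each weight has a class in $R_i^\vee/R_i$; the class of $[a]$ is $a$ and that of $[a,b]$ is $a+b$.

Since $E_8$ is unimodular, a tuple $(\lambda_i)$ comes from a neighbor exactly when its class lies in a certain coset of $H^\perp\subseteq R_f^\vee/R_f$, where $H$ is the torsion of $E_8/R_f$. So we may change any weight within its class. If $\bigoplus_{i\in I}R_i$ is primitive, we may prescribe dominant weights for $i\in I$ and extend them to a dominant tuple which comes from a neighbor.

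\begin{lemma}\label{lem:nb}
Let $f$ be non-special and let $f'$ be a neighbor with dominant weights. Then $f'$ is a cusp. Its fibers are the diagrams $J\cup\{2f'-\theta_J\}$, where $J$ runs through the connected components of the diagram of walls orthogonal to $f$ and $f'$, and $\theta_J$ is the highest root of $J$.
\end{lemma}

\begin{proof}
Write a positive root of $\Phi$ as $af+bf'+w$ with $w\perp f,f'$. Then $b\ge0$ is even and $2ab-|w|^2=-2$. If $b>0$, this forces $a\ge0$. If $b=0$, then $a\ge0$ by dominance. So $f'\in P$. The roots of $\Phi$ orthogonal to $f'$ are the $w+bf'$ with $b$ even and $w\in\Phi\cap\langle f,f'\rangle^\perp$, which gives the fibers.
\end{proof}

Fix a non-special cusp $f$ and a vector $x\in\cE$, and put $t=x.f$. Call a neighbor \emph{good} if its weights are dominant and either $f$ is not extremal or some weight is $[a,b]$ with $a\ne b$. By Lemma~\ref{lem:nb}, good neighbors are non-extremal cusps.

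If $f$ is not extremal, then $t=0$ and $x$ lies in the span of $f$ and its fibers. If $f$ has no fibers, it follows that $x=0$. In all other cases, \eqref{eq:nb} gives an expression
\[
x.f'=\sum_i\varphi_i(\lambda_i),
\]
where $\varphi_i$ is a polynomial function of the weight with quadratic part $\frac t2|w|^2$. This sum vanishes for good neighbors. If a good neighbor $f'$ has $\lambda_i=[a,b]$ with $a\neq b$ and $R_i=A_n$, then
\begin{equation}\label{eq:edge}
\varphi_i[a,a]=\varphi_i[b,b]=\varphi_i[a,b]+\tfrac t2\,d(a-b),\qquad d(k)=\frac{k(n+1-k)}{n+1}\quad(0\le k\le n).
\end{equation}
Indeed, $[a,a]$ and $[b,b]$ differ from $[a,b]$ by $\pm w$, where $w\in R_i\otimes\Q$ has $|w|^2=d(a-b)$ and is orthogonal to all components other than $a,b$. So $w\in N_{f'}$ and $x.w=0$.

\begin{proposition}\label{prop:ns}
Let $f$ be non-special. Assume that each $R_i$ is primitive in $E_8$, and that so is the sum of those of level one. Assume also one of the following.
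\begin{enumerate}
\item[(a)] The cusp $f$ is not extremal.
\item[(b)] All fibers of level two are of type $A$. Among them there is either one $A_n$ with $n\ge4$, or a pair with primitive sum which includes an $A_2$ or an $A_3$.
\end{enumerate}
Then $\cE$ lies in the span of the components whose multiplicity exceeds the level of their fiber.
\end{proposition}

\begin{proof}
We show first that $t=0$ and that $\varphi_i$ is constant on dominant weights for each fiber of level two.

In case (a) we know that $t=0$, and $\varphi_i(\lambda_i)$ depends only on the class of $\lambda_i$. As $\varphi_i$ is affine, $\varphi_i[a,b]=\psi(a)+\psi(b)$ for some function $\psi$. So $\psi-\psi(0)$ is a homomorphism from a finite group to $\Q$, hence zero. Every class contains a weight $[a,0]$, so $\varphi_i$ is constant.

In case (b), \eqref{eq:edge} holds for all $a\neq b$, so $\varphi_i[a,a]$ does not depend on $a$. For $A_n$ with $n\ge4$, compare the weights $[0,1]$ and $[-1,2]$, which have the same class. Since $d(1)\neq d(3)$, we get $t=0$. For a pair, compare $[0,0]$ and $[1,-1]$ on the $A_2$ or $A_3$, keeping a weight $[a,b]$ with $a\ne b$ on the other member. Again $t=0$. Now \eqref{eq:edge} shows that $\varphi_i$ is constant at level two.

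Next, any choice of dominant weights at level one extends to a good neighbor. In case (b) this holds because every element of a cyclic group of order at least $3$ is a sum of two distinct elements. Hence $\varphi_i$ is constant at level one as well.

Write $x=\sum x_i$ with $x_i$ in the span of $G_i$. After subtracting a multiple of $f$ from each $x_i$, we may assume that $x_i$ vanishes on all dominant weights. Then $x-\sum x_i\in\Q f$ is orthogonal to a good neighbor, so it is still zero. A component of multiplicity at most $\ell_i$ supports a dominant weight, so it does not occur in $x_i$.
\end{proof}

\begin{lemma}\label{lem:A7}
If a non-special cusp has an imprimitive fiber $A_7$ of level two, then $\cE=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} we may assume that the orthogonal $A_1$ is a fiber of level one. The classes which occur on $R_1=A_7$ are the residues of one parity in $\Z/8$, and both classes occur on $A_1$. Put $\psi(a)=\varphi_1[a,a]$.

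If the parity is odd, then $\psi$ is constant by \eqref{eq:edge}, and comparing $[0,1]$ with $[-1,2]$ gives $t=0$. If it is even, then $\psi(a)$ depends only on the parity of $a$. Comparing $[a-1,a+1]$ with $[a-2,a+2]$ gives $\psi(a+1)-\frac34t=\psi(a)-t$ for all $a$. So again $t=0$ and $\psi$ is constant. Hence $\varphi_1$ is constant, then so is $\varphi_2$, and $x$ is orthogonal to every neighbor. Thus $x=0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we verify Table~\ref{tab} and study non-reduced half-fibers. Note that orthogonal roots are never congruent modulo $2L$. Note also that $n\geq3$ roots with pairwise products $2$ are linearly independent.

\subsection{The first six types}

The complex Enriques surfaces with finite automorphism group, of types I to VII, have root invariants
\[
E_8+A_1,\quad D_9,\quad D_8+2A_1,\quad 2D_5,\quad E_7+A_2+A_1,\quad E_6+A_4,\quad A_9+A_1 .
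\]
Their nef cones have finite volume and all their cusps are extremal. Kond\=o \cite[\S3]{Kon} gives their dual graphs, and we recall below the parts we need. Types II and IV are the doubles of $A_8$ and $2A_4$. In the other five types, the root system $\Delta^+$ consists of its first component and all non-singular vectors orthogonal to it. The $D_8$ of type III spans a space of dimension $7$.

\begin{proposition}\label{prop:kondo}
Suppose that $\Delta$ contains $E_8$, or has a component $E_6$, $E_7$, $A_8$ or $A_9$, or has a component $D_8$ with span of dimension $7$. If $\Delta$ contains $E_8$ or is one of the seven systems above, it is elementary. If it is one of the first six types in Table~\ref{tab}, it is not elementary, and $\dim\cM$ and the number of walls in $\cE$ are as listed. In all other cases $\cE=0$.
\end{proposition}

\begin{proof}
In type I, the component $A_1$ contains two walls, and their product is $2$. So $E_8$ is elementary by Lemma~\ref{lem:upper}, and so is any larger system. In the remaining cases we may assume that $\Delta\subsetneq\Delta^+$, where $\Delta^+$ has type III, V, VI or VII.

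\emph{Component $D_8$.} In type III, the two components $A_1$ contain eight walls in total. Their products are $0$ or $2$, and the orthogonal pairs form two disjoint $4$-cycles. So their Gram matrix has rank $6$, and each component contains four of them, with pairwise products $2$. Four of the other twelve walls are orthogonal to all eight. Each of the remaining ones meets both members of an orthogonal pair. By Lemmas~\ref{lem:upper} and~\ref{lem:cycle}, $\cM$ is spanned by those of the eight walls that are not in $\Phi$. This gives the entries for $D_8$ and $D_8+A_1$.

\emph{Component $E_7$.} In type V (see also \cite{MO}), the walls in $E_7$ are $r_i$ and $r_{ij}$, indexed by the vertices and edges of a tetrahedron. There are six walls $b_{ij}$ in $A_2$ and four walls $c_i$ in $A_1$. For distinct indices,
\[
b_{ij}.b_{ik}=1,\qquad b_{ij}.b_{kl}=c_i.c_j=b_{ij}.r_{ij}=c_i.r_i=2,
\]
and all other products of a $b$ or a $c$ with an $r$ vanish. Also $b_{ij}.c_k=2$ for $k\ne i,j$. The $c_i$ have as class the radical of the span of $E_7$.

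Let $B$ and $C$ be the spans of the $b_{ij}$ and of the $c_i$. Then $B=\langle r_i\rangle^\perp$, $C=\langle r_{ij}\rangle^\perp$ and $B\oplus C=L_\Q$. If $c_i\notin\Phi$, then $C\subseteq\cM$ by Lemma~\ref{lem:cycle}. If $A_2\not\subseteq\Delta$, then at least two of the three congruent pairs $\{b_{ij},b_{kl}\}$ lie in $\cM$, and the triangles give $B\subseteq\cM$. On the other hand, Lemma~\ref{lem:upper} and \eqref{eq:mono} give $\cM\subseteq B$ if $c_i\in\Phi$, and $\cM\subseteq C$ if $A_2\subseteq\Delta$. This proves the three entries involving $E_7$, and shows that $\cE=0$ otherwise.

\emph{Component $E_6$.} In type VI, the ten walls in $A_4$ form the line graph of $K_5$. So $\cE=0$ by Corollary~\ref{cor:Kn}.

\emph{Component $A_8$ or $A_9$.} In type VII, the fifteen walls in $A_9$ form the line graph of the Petersen graph. The class of an edge is the root given by its two ends. Label the vertices by pairs in $\{1,\dots,5\}$, and color the edge joining $ab$ to $cd$ by the fifth index. There are five walls $k_i$ in $A_1$, with pairwise products $2$. The wall $k_i$ has product $2$ with the edges of color $i$ and is orthogonal to the others. For $\Delta=A_9$ we get $\cM=\langle k_i\rangle$, and $\cE$ contains no wall.

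It remains to treat $A_8+A_1$, where $A_8$ omits the vertex $12$. Lemma~\ref{lem:cycle}(2) applies to each pentagon or hexagon starting at $12$. The twelve pentagons form six disjoint pairs, and the two pentagons of a pair have the same sum. One pentagon in each pair passes through $12$, so the six sums lie in $\cM$. By symmetry they have equal positive pairwise products, so they are independent. Each pentagon has all five colors. Hence any $x\in\cE$ is $\sum y_ik_i$ with $\sum y_i=0$.

The pentagon $12,34,15,23,45$ has colors $5,2,4,1,3$, and gives $2(y_3-y_5)+y_1-y_2=0$. Permuting $\{1,2\}$ and $\{3,4,5\}$, we get $y_1=y_2$ and $y_3=y_4=y_5$. The hexagon $12,34,15,23,14,35$ gives $y_2+y_4+y_5=0$. Together with $\sum y_i=0$, this forces $x=0$.
\end{proof}

\subsection{Types $D_6+A_3$ and $D_6+A_3+A_1$}

Here we construct a chamber with forty walls. Configurations of forty roots of this kind were first considered by Mukai and Ohashi; see the survey \cite{Dol}.

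\begin{proposition}\label{prop:D6}
If $\Delta$ has type $D_6+A_3$ or $D_6+A_3+A_1$, then $\cM$ is hyperbolic of dimension $8$ and $\cE$ contains no wall.
\end{proposition}

\begin{proof}
Let $f$ be a cusp whose class is the null vector of $D_6$. As $A_5+A_3$ does not embed in $E_8$, the system $D_6+A_3$ is the double of $A_5+A_2$. So $\Delta$ lies in the double $\Delta^+=D_6+A_3+2A_1$ of $A_5+A_2+A_1$.

Let $c_k$, for $k\in\Z/6$, be the components of the hexagon of $f$. After renumbering, the neighbors of $f$ with dominant weights for $\Delta^+$ are the six vectors $f_k$ with weights $([k],[k],[k])$. Their pairwise products are $1$ by \eqref{eq:nb}. By Lemma~\ref{lem:nb}, $c_k'=2f_k-f+c_k$ is a wall, which we call the twin of $c_k$. One computes that twins are orthogonal and have the same products with the other ten of these twelve walls.

Comparing Gram matrices, we can choose an orthogonal basis $h,e_i,a_i,b_i$ ($i=1,2,3$) of $L_\Q$, with $h^2=1$ and all other squares $-1$, in which the twelve walls are
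\begin{equation}\label{eq:twelve}
e_i\pm b_i,\qquad h-e_j-e_k\pm a_i\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}

Since $c'_k\equiv c_k+f$, a hexagon with an even number of primed vertices is a cusp congruent to $f$. So the description above applies to it too. Replacing its $k$-th vertex by the twin gives twice its $k$-th neighbor. Hence the $j$-th component of its fiber $A_2$ has product $2$ with the twins of its vertices in positions $k\equiv j \pmod 3$, and is orthogonal to the other walls \eqref{eq:twelve}. The same holds for its fiber $A_1$, with $k\equiv j\pmod2$. These products determine the components. Varying the hexagon, we obtain the walls
\begin{equation}\label{eq:rest}
h-e_i\pm a_i\pm b_i,\qquad h\pm a_1\pm a_2\pm a_3,\qquad 2h-e_1-e_2-e_3\pm b_1\pm b_2\pm b_3 .
\end{equation}
The first twelve lie in $A_3$. The last sixteen lie in $2A_1$, and they span $\langle e_i-e_j\rangle^\perp$.

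We claim that $y^2\geq0$ whenever $y$ is non-negative on all forty walls. Put $\tau=y.h$, $\xi_i=y.e_i$, $\eta_i=|y.a_i|$, $\zeta_i=|y.b_i|$ and $\sigma=\tau-\sum\xi_i$. The reflection in $h-\sum e_i$, followed by the exchange $a_i\leftrightarrow b_i$, permutes the forty walls. So we may assume $\sigma\ge0$. We have
\[
\zeta_i\le\xi_i,\qquad \zeta_i\le\tau-\xi_i-\eta_i,\qquad \eta_i-\xi_i\le\sigma,\qquad \textstyle\sum\eta_i\le\tau .
\]
Therefore
\[
\textstyle\sum(\xi_i^2+\eta_i^2+\zeta_i^2)\le\tau\sum\xi_i+\sum\eta_i(\eta_i-\xi_i)\le\tau\sum\xi_i+\tau\sigma=\tau^2,
\]
which is the claim. So Lemma~\ref{lem:upper} applies, and $\cM\subseteq\langle e_i-e_j\rangle^\perp$.

In each of the last two families in \eqref{eq:rest}, walls which differ in one sign are orthogonal. Hence each component $A_1$ contains eight of the sixteen walls, and their pairwise products are $2$. At least one of these components is not in $\Delta$, so $\dim\cM\ge8$ by Lemma~\ref{lem:cycle}. Thus $\cE=\langle e_i-e_j\rangle$. It contains none of the forty walls, hence no wall of $P$ by Lemma~\ref{lem:upper}.
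\end{proof}

\subsection{Non-reduced half-fibers}

\begin{proposition}\label{prop:mult}
Every multiple component of a fiber of level one lies in $\cE$. If there is a fiber $D_8$ or $E_8$ of level one, then $\cM=0$.
\end{proposition}

\begin{proof}
Let first $\Delta$ be the double of $D_4$. Then $\Delta=S^{\ns}$, where $S$ is the sum of an anisotropic plane and a totally singular radical of dimension $3$. We construct a model of $S$. Write $U=\langle g,z\rangle$ with $g^2=0$, $z^2=-2$ and $g.z=1$, and let $b_1,\dots,b_8$ be orthogonal roots of $E_8$. Put
\[
\Pi_1=\{z,\ g-b_1,\dots,g-b_8\},\qquad \Pi_2=\{z+2g-\tfrac12\textstyle\sum b_i,\ b_1,\dots,b_8\}.
\]
The classes of the $b_i$ form a coset of a totally singular space of dimension $3$. So we may take for $S$ the span of $\Pi_1$ modulo $2$. Distinct elements of $\Pi_1\cup\Pi_2$ have non-negative products, and the products between $\Pi_1$ and $\Pi_2$ are even. The sum of all eighteen roots is positive on each of them. If $y$ is non-negative on all of them and $n=y.g$, then $0\le y.b_i\le n$, and
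\[
y^2=2n(y.z)+2n^2-\tfrac12\textstyle\sum(y.b_i)^2\ \ge\ 2n(y.z)+2n^2-n(y.z+2n)\ \ge\ 0 .
\]
Lemma~\ref{lem:upper} gives $\cM\subseteq z^\perp$, so $\cE\ne0$. By Proposition~\ref{prop:ns}(a), $\cE$ is then spanned by the central component of the given fiber $D_4$.

The doubles of $D_8$ and $E_8$ contain the double of $2D_4$, which is $S^{\ns}\cup(S^\perp)^{\ns}$. For these systems all eighteen roots lie in $\Phi$, so $\cM=0$ by Lemma~\ref{lem:upper}.

For the other types we use induction on the rank. Let $C$ be a multiple component of a fiber of level one at $f$, of type $D_5$, $D_6$, $D_7$, $E_6$ or $E_7$. This fiber has a subdiagram $J$ of smaller rank in whose highest root $\theta$ the component $C$ has coefficient at least $2$. One takes $J=E_6$ for the end of the short arm of $\tilde E_7$, and $J$ of type $D$ in all other cases. The double of $J$ is contained in $\Delta$ and has the fiber $J\cup\{f-\theta\}$. So $C\in\cE$ by \eqref{eq:mono}.
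\end{proof}

\begin{lemma}\label{lem:E6E7}
Let $\Delta=\Delta(X)$.
\begin{enumerate}
\item Suppose that a non-special cusp $f$ has $R_f=E_6+A_2$, with $E_6$ of level one. If $A_2$ has level one, then $\Delta$ is elementary. Otherwise $\cE$ is spanned by the four multiple components of the fiber $E_6$.
\item If a non-special cusp $f$ has $R_f=E_7+A_1$, with $E_7$ of level one, then $\Delta$ is elementary.
\item If $\Delta$ has a component $S^{\ns}$, where $S$ is non-degenerate of dimension $8$ and of minus type, then $\Delta$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Delta^+$ be the double of $E_6+A_2$, and let $v$ be singular. If $v=\bar f$ or $v.\bar f=1$, then $R_v=E_6+A_2$. Otherwise $v$ maps either to a singular vector of $E_6/2E_6$, and $R_v=D_5+A_3$, or to the sum of a root of $E_6$ and a root of $A_2$, and $R_v=D_6+2A_1$. So all cusps of $\Delta^+$ are extremal.

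Let $b_1,b_2,b_3$ be the fiber $A_2$ of $f$ for $\Delta^+$. There are three neighbors $f_k$ with dominant weights, and they satisfy $f_k.b_k=1$ and $f_j.f_k=\frac12(\frac43+\frac23)=1$. For $\{i,j,k\}=\{1,2,3\}$, put $\alpha_{k4}=b_k$ and $\alpha_{ij}=2f_k-b_i-b_j$. These are walls of $P^+$ by Lemma~\ref{lem:nb}, and they satisfy the hypotheses of Corollary~\ref{cor:Kn} with $n=4$. So $\dim\cM\ge6$ if $\Delta\ne\Delta^+$. Proposition~\ref{prop:mult} completes the proof.

(2) Let $v$ be the sum of an element of $\Delta$ over $E_7$ and one over $A_1$. It lifts the null vector of the $D_6\subset E_7$ orthogonal to both. So $v$ has fibers $D_6$ and $A_1$ of level one, that is, half-fibers $\I_2^*$ and $\III$. By \cite[\S3.3]{MMV}, a surface with such a fibration is of type $\tilde D_6\oplus\tilde A_1$ and has zero entropy.

(3) We have $\Delta\subseteq\Delta^+=S^{\ns}\cup(S^\perp)^{\ns}$. A cusp $f$ of $P^+$ with class in $S$ has a fiber $E_6$ of level one and a fiber $A_2$ of level two. After renumbering, it has three neighbors $f_k$ with weights $([k],[k,k])$, and $f_j.f_k=\frac12(\frac43+\frac83)=2$. The roots $\delta_k=f_k-f$ are therefore pairwise orthogonal. They have even products with the fiber $A_2$, so their classes lie in $S$.

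Write $\delta_k=r+Z$, where $r$ is a wall of $P^+$ with $r.f=1$ and $Z\ge0$ is supported on fibers. Then $(\delta_k+r).Z=0$, while $\delta_k.Z\geq 0$ and $r.Z\geq0$. So $Z^2=r.Z=0$, which forces $Z=0$. Hence the $\delta_k$ are disjoint $(-2)$-curves attached to the three ends of a half-fiber $\IV^*$. This is the graph of type $\tilde E_6$, so $X$ has zero entropy by \cite[\S3.2]{MMV}.
\end{proof}

\section{Classification}\label{sec:class}

Throughout this section $\Delta=\Delta(X)$. If $X$ has a non-special cusp, we go through the possible fibers and apply Proposition~\ref{prop:ns}. If it has none, then $\Delta$ spans a large subspace of $V$, and we list the possible components of $\Delta$.

\begin{lemma}\label{lem:geom}
The fibration given by a non-special cusp $f$ is elliptic. If it has two fibers of level one with primitive types $R_1$ and $R_2$, then $R_1+R_2$ has odd index in its primitive closure.
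\end{lemma}

\begin{proof}
A curve of cusps would have product $1$ with $f$, so the fibration is elliptic. Suppose that the index is even.

If $p=2$, both half-fibers are additive, so $R_1+R_2$ is $2D_4$, $D_6+A_1$ or $E_7+A_1$ by \eqref{eq:pairs}. The Jacobian then has a section of order $2$. But its Weierstrass coefficient $a_1$ is a linear form which vanishes at both additive fibers. So $a_1=0$ and the generic fiber is supersingular, a contradiction.

If $p\ne2$, then $R_1+R_2$ is $2A_3$ or $A_5+A_1$. In the first case the closure is $D_6$, so the two null vectors agree in $E_8/2E_8$. Hence $\Delta$ has two components $D_4$ whose spans have the same radical $T$, of dimension $2$. Choose $\delta_1,\delta_2$, one in each, and put $v=\delta_1+\delta_2$. The elements of these components orthogonal to $v$ form the cosets $\delta_1+T$ and $\delta_2+T$. They give four fibers of level one at $v$, which is impossible.

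In the second case the closure is $E_6$, and $\Delta$ has components $D_6+2A_1$. Take $\delta$ in $D_6$, and let $\gamma\in V$ lift a root of $E_8$ orthogonal to $E_6$. The singular vector $v=\delta+\gamma$ is not in the span of these components, so $R_v=D_4+4A_1$. The fibers of the Jacobian would have Euler number at least $14$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:caseI}
Suppose that $X$ has a non-special cusp, and that $\Delta$ is neither elementary nor in Table~\ref{tab}. Then either $\cE=0$, or $\cE$ is spanned by the multiple components of one half-fiber, whose type is $D_4$, $D_5$, $D_6$, $D_7$, $E_6$ or $E_7$.
\end{proposition}

\begin{proof}
At a non-special cusp, a fiber of level two gives a component of $\Delta$ of the same type. An imprimitive $A_7$ of level one gives a component $D_8$ with span of dimension $7$. The doubles of $A_8$, $D_8$ and $E_8$ are elementary. By Proposition~\ref{prop:kondo} and Lemma~\ref{lem:A7}, we may therefore assume that non-special cusps have
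\begin{itemize}
\item no fiber $E_8$, $A_8$ or imprimitive $A_7$,
\item no fiber $D_8$ of level one, and no fiber $E_6$ or $E_7$ of level two.
\end{itemize}
Components of fibers of level two then have multiplicity at most $2$. So whenever Proposition~\ref{prop:ns} applies, it combines with Proposition~\ref{prop:mult} to show that $\cE$ is spanned by the multiple components of the fibers of level one.

Suppose that some non-special cusp is not extremal. It has at most one non-reduced fiber. If its fibers of level one have imprimitive sum, this sum is $A_5+A_2$ by Lemma~\ref{lem:geom} and \eqref{eq:pairs}. Then $\Delta$ is $D_6+A_3$ or $D_6+A_3+A_1$, which we excluded. So Proposition~\ref{prop:ns}(a) applies.

Suppose now that all non-special cusps are extremal. Among them choose $f$ so that its largest half-fiber has as many components as possible. If $f$ has a fiber $D_n$ of level two with $n\ge3$, its null vector gives a non-special cusp with a half-fiber of $n$ components. Hence:
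\begin{equation}\label{eq:max}
\text{if $f$ has a fiber $D_n$ of level two, it has a half-fiber with at least $n$ components.}
\end{equation}
This excludes $R_f=D_8$. The lattices $8A_1$ and $D_4+4A_1$ do not occur for elliptic fibrations, and $E_7+A_1$ and $E_6+A_2$ are settled by Lemma~\ref{lem:E6E7}. We go through the other root sublattices of rank $8$.
\begin{itemize}
\item $2D_4$ or $D_6+2A_1$. By \eqref{eq:max} there is an additive half-fiber, so $p=2$. The Mordell--Weil group is $(\Z/2)^2$, which is impossible for an elliptic curve in characteristic $2$.
\item $D_5+A_3$. By \eqref{eq:max} and Lemma~\ref{lem:geom}, $D_5$ has level one and $A_3$ has level two. The null vector $v$ of $A_3$ lifts that of $D_5$, because $D_5+D_3\subset D_8$. So $v$ is non-special with $R_v=D_5+A_2$, contrary to our assumption.
\item $2A_4$. The double of $2A_4$ is elementary, so one fiber has level two. Proposition~\ref{prop:ns}(b) applies.
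\item $A_5+A_2+A_1$. If $A_5$ has level two, Proposition~\ref{prop:ns}(b) applies. Otherwise $A_1$ has level two by Lemma~\ref{lem:geom}, and $A_2$ has level two because $\Delta$ is not in Table~\ref{tab}. So (b) applies to the pair $A_2+A_1$.
\item $2A_3+2A_1$. By \eqref{eq:max} and Lemma~\ref{lem:geom}, exactly one $A_3$ has level one. There are at most two half-fibers, so some $A_1$ has level two. Thus (b) applies to a pair $A_3+A_1$.
\item $4A_2$. At least two fibers have level two, and $2A_2$ is primitive. So (b) applies.\qedhere
\end{itemize}
\end{proof}

For the other case we need a supply of cusps. Let $u_1,\dots,u_{10}\in V$ be singular with pairwise products $1$. They form a basis of $V$ and lift to isotropic vectors $f_i$ with pairwise products $1$. Recall that $h=\frac13\sum f_i$ lies in $L$, and that $f_{ij}=h-f_i-f_j$ is isotropic \cite[\S1.5]{CDL}.

\begin{lemma}\label{lem:ten}
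Let $\Delta^+$ be a root system which contains no $u_i+u_j$. Then $h$ is interior to a chamber, and the $f_i$ are cusps of it. So is $f_{ij}$, provided that $\bar h+u_i+u_j+u_k\notin\Delta^+$ for all $k\ne i,j$.
\end{lemma}

\begin{proof}
The roots orthogonal to $h$ are the $f_i-f_j$, which gives the first claim. We have $h.f_i=3$ and $h.f_{ij}=4$. Any primitive isotropic $g\ne f_1,\dots,f_{10}$ in the closed positive cone has $3h.g=\sum f_i.g\ge10$. A vector outside the chamber has its degree lowered by the reflection in some wall. This is impossible for $f_i$, and for $f_{ij}$ the wall would be $f_{ij}-f_k$ with $k\ne i,j$.
\end{proof}

\begin{proposition}\label{prop:caseII}
Suppose that $X$ has no non-special cusp, and that $\Delta$ is neither elementary nor in Table~\ref{tab}. Then $\cE=0$.
\end{proposition}

\begin{proof}
The space $\Delta^\perp$ has no singular vector. So the span of $\Delta$ has dimension at least $8$, and its radical is either $0$ or spanned by one non-singular vector $\alpha$. A component with one element must be $\{\alpha\}$.

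Any other component injects into its span modulo the radical of that span. This quotient has even dimension $2n$, and the reflections generate an irreducible subgroup of $\mathrm{Sp}_{2n}(\mathbb F_2)$. By McLaughlin \cite{McL}, an irreducible subgroup generated by transvections is $\mathrm{Sp}_{2n}$, $\OO^\pm_{2n}$ (other than $\OO_4^+$), $\mathfrak S_{2n+1}$ or $\mathfrak S_{2n+2}$, in its natural representation. Each of these has a single class of transvections, so the component is one of the following:
\[
\begin{array}{c|cccc}
2n&2&4&6&8\text{ or }10\\ \hline
&A_2&A_4,\ A_5&A_6,\ A_7,\ E_6,\ E_7&A_8,\ A_9,\ \text{as in Lemma~\ref{lem:E6E7}(3), or containing }E_8 .
\end{array}
\]
Here $A_{10}$ and $A_{11}$ are excluded because $A_{10}/2A_{10}$ is of minus type, while $V$ is of plus type.

By Proposition~\ref{prop:kondo} and Lemma~\ref{lem:E6E7}, we may assume that only $A_1,A_2,A_4,A_5,A_6,A_7$ occur. The spans of $A_2$ and $A_4$ are of minus type, those of $A_6$ and $A_7$ are of dimension $6$ and plus type, and that of $A_5$ has radical $\langle\alpha\rangle$. The numbers $2n$ add up to $8$ or $10$. The partitions $(6,4)$ and $(4,4,2)$ would make $V$ of minus type. So there are two components $A_2$, or the partition is $(6,2)$ or $(4,4)$. We embed $\Delta$ into one of two maximal systems, which should be compared with Kond\=o's graphs MII and MI \cite{KonM}.

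\smallskip
\emph{Two components $A_2$, or the partition $(6,2)$.} We have an orthogonal decomposition $V=S\oplus B\oplus C$, where $B,C$ are anisotropic planes and
\[
\Delta\subseteq\Delta^+=S^{\ns}\cup B^{\ns}\cup C^{\ns}=A_7+2A_2 .
\]
For a singular vector $v=(s,b,c)$, the lattice $R_v$ of $\Delta^+$ is:
\[
\begin{array}{ll}
2A_3+2A_1&\text{if $s$ is singular and $b,c\ne0$},\\
4A_2&\text{if $s$ is singular and $b=c=0$},\\
A_5+A_2+A_1&\text{if $s$ is non-singular},\\
A_7+A_1&\text{if $s=0$}.
\end{array}
\]
So $\Delta^+$ is elementary, and $\Delta\ne\Delta^+$.

Write $S=(B\otimes C)\oplus\langle e,e'\rangle$, where $q$ vanishes on pure tensors and $e,e'$ is a hyperbolic pair. Apply Lemma~\ref{lem:ten} to
\[
u_{bc}=b\otimes c+e+b+c\quad(b\in B^{\ns},\ c\in C^{\ns}),\qquad u_0=e' .
\]
Here $\bar h=e+e'$. A vector with non-zero projections to both $S$ and $B\oplus C$ is not in $\Delta^+$. This shows that the following vectors, listed with their classes, are cusps:
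\[
\begin{array}{ll}
f_{bc}&(b\otimes c+e,\ b,\ c),\\
h-f_0-f_{bc}&(b\otimes c,\ b,\ c),\\
h-f_{b'c}-f_{b''c}\qquad&(b\otimes c+e+e',\ b,\ 0),\quad\text{where }B^{\ns}=\{b,b',b''\}.
\end{array}
\]

Suppose that $B^{\ns}\cup C^{\ns}\subseteq\Delta$. Then $\Delta\cap S$ is a proper subsystem of $A_7$ with no component $A_3$, so it does not contain $2A_3$. The cusps in the first two rows are therefore not extremal for $\Delta$. They span $L_\Q$, because $\sum f_{bc}=3h-f_0$.

For the partition $(6,2)$, we may assume by \eqref{eq:mono} that $\Delta=S^{\ns}\cup B^{\ns}\cup\{c_0\}$ with $c_0\in C^{\ns}$. Then $f_{bc}$ is not extremal for $c\ne c_0$, and no cusp in the third row is extremal. So $\cM$ contains $h$, then all $f_{bc_0}$, and finally $f_0$.

\smallskip
\emph{The partition $(4,4)$.} If the radical were zero, $\Delta^\perp$ would be a hyperbolic plane. So $\Delta$ spans $\alpha^\perp$, and it splits $\alpha^\perp/\alpha$ into two orthogonal symplectic spaces of dimension $4$. Such a splitting is unique up to $\OO(V)$. The non-singular vectors lying over the two summands form a system $\Delta^+=2A_5+A_1$ which contains $\Delta$.

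Let $v$ be singular. If $v.\alpha=1$, then $v^\perp$ cuts each $A_5$ in $A_4$ or $2A_2$, and $R_v$ has rank $8$. Otherwise either $v=\delta+\alpha$ with $\delta$ in one $A_5$, and $R_v=A_5+A_2+A_1$; or $v=\delta+\delta'$ with one summand in each $A_5$, and $R_v=2A_3+2A_1$. So $\Delta^+$ is elementary. Since we have already treated systems with two components $A_2$, we may assume that $\Delta$ is $2A_5$ or $A_4+A_5+A_1$.

Index $u_1,\dots,u_{10}$ by the edges of $K_5$, and identify $V$ with the space of sets of edges. Take $\alpha=\bar h$, the set of all edges, so that $\alpha^\perp$ consists of the sets of even size. As the two summands, take the images of the cuts and of the even-sized sets with all vertex degrees even. The elements of $\Delta^+$ then have size $6$ or $10$. By Lemma~\ref{lem:ten}, every $f_{ij}$ is a cusp. Its class has size $8$, so it is of the form $\delta+\delta'$.

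For $\Delta=2A_5$, each $f_{ij}$ has lattice $2A_3+A_1$ and is not extremal. For $\Delta=A_4+A_5+A_1$, take as $A_4$ the ten cuts of size $6$. If the edges $i,j$ are adjacent, then $f_{ij}^\perp$ cuts this $A_4$ in $A_2+A_1$. So one $A_3$ drops to $A_2$, and $f_{ij}$ is not extremal.

Finally, $2f_{ij}=k_i+k_j$, where the vectors $k_i=h-2f_i$ form a basis of $L_\Q$. The line graph of $K_5$ is connected and contains a triangle, so the $f_{ij}$ with $i,j$ adjacent span $L_\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:closure}. Part (1) follows from Propositions~\ref{prop:kondo} and~\ref{prop:D6}. In the situation of (2), Propositions~\ref{prop:caseI} and~\ref{prop:caseII} show that $\cE$ is zero or has as a basis the multiple components of one half-fiber. Their number is $1,2,3,4,4,6$ for the types $D_4,D_5,D_6,D_7,E_6,E_7$. No other wall lies in $\cE$, while by Proposition~\ref{prop:mult} every multiple component of every half-fiber does. The last assertion holds because half-fibers are reduced if $p\ne2$ or $X$ is ordinary.
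\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:salem}]
The characteristic polynomial of an automorphism on $\cM$ is a product of cyclotomic polynomials and at most one Salem polynomial, possibly quadratic. The latter has even degree, which gives the upper bound. For $g\in\SO(\cM_\R)$, let $\chi_g$ be the characteristic polynomial, divided by $T-1$ if $m(X)$ is odd. There are finitely many cyclotomic polynomials of degree at most $10$. So the $g$ for which $\chi_g$ has a cyclotomic factor form a proper Zariski closed subset. By Theorem~\ref{thm:main}, some automorphism lies outside it.
\end{proof}

We finish by showing that the exceptions exist.

\begin{proposition}\label{prop:exist}
All eight types in Table~\ref{tab} occur over $\mathbb C$. In characteristic $2$ there are Enriques surfaces of positive entropy with $m(X)=7$ and with $m(X)=9$.
\end{proposition}

\begin{proof}
The first seven types are the root invariants of the generic surfaces numbered $176$, $171$, $182$, $144$, $123$, $159$ and $178$ in \cite[Table~1.1]{BS}.

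For the last one, take the rational elliptic surface with fibers $\I_6,\I_3,\I_2,\I_1$, and an Enriques torsor with double fibers at $\I_6$ and $\I_3$ \cite[\S4.10]{CDL}. It suffices to show that its cusp $f$ is non-special. If not, some root of $\Phi$, and hence some $(-2)$-curve $C$, has product $1$ with $f$. Then $C$, five components of $\I_6$ and one of $\I_3$ form a configuration $\IV^*$. Another component of $\I_3$ meets it with multiplicity $1$. So it is an additive half-fiber, which is impossible over $\mathbb C$.

In characteristic $2$, the torsors in \cite[Theorem~1.2]{KS} include quasi-elliptic fibrations with eight fibers $\III$, and ones with a half-fiber $\I_0^*$ and four fibers $\III$. In both cases $R_f$ contains neither $A_4$ nor $2A_2$. Hence $\Delta$ contains neither $A_6$ nor $E_6$, since every hyperplane section of these contains $A_4$ or $2A_2$.

The curve of cusps meets a component of each fiber $\III$ once. Together with fiber components, it forms configurations $\I_0^*$ in the first case and $\I_2^*$ in the second. Two of these which differ in one end have a difference of square $-4$. So one of them is primitive, hence a half-fiber. In particular $\Delta$ has no ADE type.

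Every elementary system set aside in the proofs above contains $A_6$ or $E_6$, or has type $2D_5$ or $2A_5+A_1$. So $X$ has positive entropy and falls under Theorem~\ref{thm:main}(2). Its non-reduced half-fibers have type $D_4$, $D_5$ or $D_6$. In the second case this gives $m(X)=7$. In the first case $\Delta$ does not even contain $A_4$, because $R_f$ contains no $A_2$. So only $D_4$ occurs, and $m(X)=9$.
\end{proof}

\end{document}
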